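\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oeta}{\overline{\eta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title[Pseudo-effectivity of the relative canonical divisor]{Pseudo-effectivity of the relative canonical divisor and rational curves in the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E99, 14G17, 14J40}
\keywords{Relative canonical divisor, uniruledness, bend-and-break}

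\begin{document}

\begin{abstract}
We give a short proof of Patakfalvi's theorem that, in characteristic $p>0$, the divisor $K_{X/T}$ is pseudo-effective for every surjective morphism $f\colon X\to T$ of smooth projective varieties whose geometric generic fiber is integral and not uniruled. The earlier proofs first construct a non-uniruled cover of $T$. Here we deform a $K_{X/T}$-negative curve while keeping its map to $T$ fixed, so that the rational curve that breaks off lies in a fiber. This needs no cover of $T$ and no bound on the degrees of rational curves. The same argument proves the local complete intersection version of the theorem, even over a singular base.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Throughout, $k$ denotes an algebraically closed field of characteristic $p>0$.}

Let $f\colon X\to T$ be a fibration of smooth projective varieties with geometric generic fiber $X_{\oeta}$. In characteristic zero, $K_{X/T}$ is pseudo-effective if $K_{X_{\oeta}}$ is pseudo-effective, or equivalently if $X_{\oeta}$ is not uniruled; see \cite{Nak04, BDPP13}. In characteristic $p$ the first hypothesis no longer suffices \cite{CEKZ21}. Patakfalvi showed that the second one does, and the purpose of this article is to give a simpler proof of his result.

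\begin{theorem}[{\cite[Theorem 1.1]{Pat25}}; smooth case of Theorem~\ref{thm:main}]
\label{thm:intro}
Suppose that $X$ and $T$ are smooth projective varieties over $k$, and that $f\colon X\to T$ is a surjective morphism whose geometric generic fiber is integral and not uniruled. Then $K_{X/T}$ is pseudo-effective.
\end{theorem}

Theorem~\ref{thm:main} also contains the singular version \cite[Theorem 4.3]{Pat25}, in which $f$ is a local complete intersection morphism. It does so without assuming that $T$ is smooth or that $X_{\oeta}$ is connected.

The proof in \cite{Pat25} applies the theorem of Miyaoka and Mori \cite{MM86}, in a form valid for local complete intersections, to Frobenius base-changes of $f$. To force the resulting rational curves into the fibers, $T$ is first replaced by a smooth non-uniruled finite cover, which is constructed using Witt vector cohomology. Koll\'ar \cite{Kol20} gave a more elementary construction of such a cover, based on Matsusaka's specialization theorem and on the existence of non-uniruled hypersurfaces. We dispense with the cover, the Frobenius base-changes of $f$, and the Miyaoka--Mori theorem. In their place we prove the following statement directly.

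\begin{proposition}[Smooth case of Proposition~\ref{prop:break}]
\label{prop:intro}
Let $f\colon X\to T$ be a morphism of smooth projective varieties over $k$, and let $C\subseteq X$ be an integral curve with $K_{X/T}\cdot C<0$. If $f$ is smooth at some point of $C$, then every closed point of $C$ lies on a rational curve contracted by $f$.
\end{proposition}

The method has a long history. Bend-and-break, the use of the Frobenius morphism of the curve, and the counting of equations by obstructions are due to Mori \cite{Mor79}. Deformations of a curve over a fixed map to the base appear in \cite{Cam92, KMM92, Miy93}, and the absolute version of our dimension estimate is in \cite[Theorem II.1.3]{Kol96}. The closest earlier argument is that of Campana \cite[Theorem 8.1]{Cam10}, who used relative bend-and-break to prove the analogue of Theorem~\ref{thm:intro} over the complex numbers, where the general fiber is smooth. Our overall strategy is the same as his. In characteristic $p$, Benozzo \cite[Section 6]{Ben23} obtained rational curves in fibers by another route, namely from Miyaoka--Mori degree bounds on Frobenius base-changes.

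\subsection{Plan of the article and idea of the proof}

In Theorem~\ref{thm:intro}, the morphism $f$ need not be flat, and all of its fibers may be singular. What we show is that this causes no difficulty, if one counts deformations in an ambient space.

Embed $X$ in $\bP^N\times T$, with normal bundle $\sN$, and let $u\colon C\to X$ be a curve. Deforming $u$ over $T$ means deforming $C\to\bP^N$ subject to at most $h^0(u^*\sN)$ equations. If $f$ is smooth at a single point of $u(C)$, then $u^*\sN$ is generically a quotient of $u^*\sO(1)^{\oplus N+1}$. So its $H^1$ vanishes once $u$ is composed with a high power of Frobenius, and Riemann--Roch shows that $u$ has many deformations over $T$ when $\deg u^*K_{X/T}<0$. Fixing one point then makes the curve break inside a fiber. This is carried out in Section~\ref{sec:curves}.

In Section~\ref{sec:proof} we apply the result to a curve through the generic point of $X$. That curve is supplied by the duality between pseudo-effective divisors and movable curves (Theorem~\ref{thm:duality}), which the proof in \cite{Pat25} uses as well. Apart from this duality, we rely only on textbook facts.

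\section{Notation}
\label{sec:notation}

A \emph{variety} is an integral quasi-projective scheme over an algebraically closed field. A Cartier divisor on a projective variety is \emph{pseudo-effective} if its numerical class lies in the closed cone spanned by the effective Cartier divisors.

A projective variety $Y$ is \emph{uniruled} if there are a variety $W$ and a dominant morphism $\bP^1\times W\to Y$ that is non-constant on the curves $\bP^1\times\{w\}$. Cutting $W$ by general hyperplanes, one can arrange that $\dim W=\dim Y-1$, so this is the usual notion; see \cite[IV.1.1 and IV.1.3]{Kol96}.

A surjective morphism of varieties $f\colon X\to T$ is \emph{separable} if its geometric generic fiber $X_{\oeta}$ is reduced. In this case $f$ is smooth at the generic point of $X$. The irreducible components of $X_{\oeta}$ are conjugate over $k(T)$, so either all of them are uniruled or none is. In the latter case we say that $X_{\oeta}$ is \emph{not uniruled}.

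\subsection{Local complete intersection morphisms}
\label{sec:lci}

Let $f\colon X\to T$ be a morphism of projective varieties over $k$. Fix an embedding $\iota\colon X\hookrightarrow P:=\bP^N$, and regard $X$ as a closed subscheme of $P\times T$ via $(\iota,f)$, with ideal sheaf $\sI$. The morphism $f$ is a \emph{local complete intersection} if $\sI$ is locally generated by a regular sequence; this does not depend on $\iota$ \cite[Tags 069F and 069G]{Stacks}. Then $\sN:=(\sI/\sI^2)^\vee$ is locally free of rank $N-r$, where $r:=\dim X-\dim T$, and the relative canonical sheaf is the line bundle
\begin{equation}
\label{eq:adjunction}
\sO_X(K_{X/T})=\omega_{X/T}\cong \omega_P|_X\otimes\det\sN;
\end{equation}
see \cite[Section III.7]{Har66}. If $X$ and $T$ are smooth, then $f$ is automatically a local complete intersection, and \eqref{eq:adjunction} is the adjunction formula for $K_X-f^*K_T$.

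Dualizing $\sI/\sI^2\to\Omega_{P\times T/T}|_X=\Omega_P|_X$ and using the Euler sequence, we get homomorphisms
\begin{equation}
\label{eq:quotient}
\sO_X(1)^{\oplus N+1}\twoheadrightarrow \sT_P|_X\longrightarrow\sN .
\end{equation}
By the Jacobian criterion, the second one is surjective wherever $f$ is smooth.

\section{Rational curves in the fibers}
\label{sec:curves}

In this section, $f\colon X\to T$ is a local complete intersection morphism of projective varieties over $k$, with notation as in Section~\ref{sec:lci}. We also fix a smooth projective connected curve $C$ of genus $g$, and a morphism $u\colon C\to X$ such that \emph{$f$ is smooth at some point of $u(C)$}. Set $v:=f\circ u$.

\subsection{Deformations over the base}

Let $M\subseteq\Hom(C,P)$ be the closed subscheme representing those families of morphisms $w\colon C\to P$ for which $(w,v)\colon C\to P\times T$ factors through $X$. Thus $M$ parametrizes the morphisms $C\to X$ whose composition with $f$ is $v$.

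\begin{lemma}
\label{lem:bend}
If $H^1(C,u^*\sO_X(1))=0$, then $\dim_{[u]}M\geq-\deg u^*K_{X/T}+r(1-g)$.
\end{lemma}

\begin{proof}
On a curve, a generically surjective homomorphism of coherent sheaves is surjective on $H^1$. Hence \eqref{eq:quotient} gives
\[
H^1(C,u^*\sT_P)=H^1(C,u^*\sN)=0.
\]
Let $(R,\fm)$ be the local ring of $\Hom(C,P)$ at $[u]$, and let $J\subseteq\fm$ be the ideal of $M$. By the first vanishing, $R$ is regular of dimension $h^0(u^*\sT_P)$ \cite[Theorem 2.6]{Deb01}.

We claim that $J$ is generated by $h:=h^0(u^*\sN)$ elements. Let $\Phi\colon C\times\Spec R\to P\times T$ be given by the universal morphism and by $v$, and consider the natural homomorphism
\[
\theta\colon\Phi^*\sI\longrightarrow\sO_{C\times\Spec R}=\sO_C\otimes_k R .
\]
By the definition of $M$, the ideal $J$ is the smallest one for which $\theta$ takes values in $\sO_C\otimes_k J$. Since $\Phi^*\sI\otimes_R R/\fm=u^*(\sI/\sI^2)$, the homomorphism $\theta$ induces an element
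\[
\overline\theta\in\Hom\bigl(u^*(\sI/\sI^2),\,\sO_C\otimes_k J/\fm J\bigr)=H^0(C,u^*\sN)\otimes_k J/\fm J .
\]
Write $\overline\theta=\sum_{i=1}^h s_i\otimes\overline a_i$, where the $s_i$ form a basis of $H^0(C,u^*\sN)$ and $a_i\in J$. Then $\theta$ takes values in $\sO_C\otimes_k\bigl((a_1,\dots,a_h)+\fm J\bigr)$. So $J=(a_1,\dots,a_h)+\fm J$ by minimality, and the claim follows from Nakayama's lemma.

Now Krull's height theorem, Riemann--Roch and \eqref{eq:adjunction} yield
\[
\dim_{[u]}M\geq h^0(u^*\sT_P)-h^0(u^*\sN)=\chi(u^*\sT_P)-\chi(u^*\sN)=-\deg u^*K_{X/T}+r(1-g).\qedhere
\]
\end{proof}

\subsection{Breaking the curve}

\begin{proposition}
\label{prop:break}
Assume that $\deg u^*K_{X/T}<0$. Let $c\in C$ be a closed point, and set $x:=u(c)$. Then there is a non-constant morphism $\bP^1\to f^{-1}(f(x))$ whose image contains $x$.
\end{proposition}

\begin{proof}
\fbox{Step 1:} \emph{Bending.} Compose $u$ with the $k$-linear Frobenius morphism $C'\to C$ of degree $p^e$, and replace $c$ by its preimage. This preserves $g$, $x$ and $u(C)$, and it multiplies all degrees by $p^e$. As $u$ is non-constant, by taking $e\gg0$ we may assume that
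\[
\deg u^*\sO_X(1)>2g-2\qquad\text{and}\qquad-\deg u^*K_{X/T}+r(1-g)>\dim X .
\]
Then $\dim_{[u]}M>\dim X$ by Lemma~\ref{lem:bend}. So the evaluation map $M\to X$, $w\mapsto w(c)$, has a positive-dimensional fiber over $x$. Choose a non-constant morphism from a smooth connected curve $B$ to this fiber. It corresponds to a morphism $\phi\colon C\times B\to X$ such that
\[
f\circ\phi=v\circ\pr_C,\qquad\phi(\{c\}\times B)=\{x\},
\]
and the maps $\phi(\,\cdot\,,b)$ are not all equal.

\smallskip\noindent
\fbox{Step 2:} \emph{Breaking.} Let $\overline B$ be the smooth completion of $B$. After finitely many blow-ups of points $S\to C\times\overline B$, the map $\phi$ extends to a morphism $\psi\colon S\to X$. Let $q\colon S\to C$ be the projection, and set $\Gamma:=q^{-1}(c)$. The fibers of $q$ are connected. The components of $\Gamma$ are copies of $\bP^1$, together with the strict transform of $\{c\}\times\overline B$, which $\psi$ contracts to $x$. Moreover $f\circ\psi=v\circ q$, and so
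\[
x\in\psi(\Gamma)\subseteq f^{-1}(f(x)).
\]

Suppose that $\psi(\Gamma)=\{x\}$. Since $q$ is proper, $\psi$ maps $q^{-1}(c')$ into an affine neighborhood of $x$ for all $c'$ near $c$, and hence contracts it to a point. Then the maps $\phi(\,\cdot\,,b)$ agree near $c$, and therefore everywhere, contrary to Step 1.

Thus the connected set $\psi(\Gamma)$ is not a point, so some component of $\Gamma$ maps onto a curve through $x$. This component is not contracted, so it is one of the copies of $\bP^1$.
\end{proof}

Proposition~\ref{prop:intro} follows by taking for $u$ the normalization of the given curve.

\section{Proof of Theorem~\ref{thm:intro}}
\label{sec:proof}

\subsection{Covering families of curves}

We use the duality theorem of Boucksom, Demailly, P\u aun and Peternell \cite{BDPP13}. In positive characteristic, it is \cite[Theorem 2.22]{FL17} for smooth varieties and \cite[Theorem 1.4]{Das20} in general.

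\begin{theorem}
\label{thm:duality}
Let $X$ be a projective variety of dimension $n\geq1$ over $k$, and let $D$ be a Cartier divisor on $X$ that is not pseudo-effective. Then there are a birational morphism $\mu\colon X'\to X$ from a projective variety and very ample divisors $A_1,\dots,A_{n-1}$ on $X'$ such that $\mu^*D\cdot A_1\cdots A_{n-1}<0$.
\end{theorem}

By Bertini's theorem, the intersections of general members of the $|A_i|$ are integral curves, and they sweep out a dense subset of $X'$. They therefore form a \emph{$D$-negative covering family}. By this we mean a flat projective morphism of varieties $\sC\to Z$ whose geometric fibers are integral curves, together with a dominant morphism $\sC\to X$, such that the pullback of $D$ has negative degree on these fibers.

\subsection{The proof}

\begin{theorem}
\label{thm:main}
Let $f\colon X\to T$ be a surjective, separable, local complete intersection morphism of projective varieties over $k$. If $X_{\oeta}$ is not uniruled, then $K_{X/T}$ is pseudo-effective.
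\end{theorem}

\begin{proof}
Suppose that $K_{X/T}$ is not pseudo-effective, and let $\sC\to Z$ be a $K_{X/T}$-negative covering family. Let $k'$ be an algebraic closure of $k(\sC)$, and let $C$ be the normalization of the curve $\sC\times_Z\Spec k'$. We have a $k'$-morphism
\[
u\colon C\longrightarrow X_{k'}\qquad\text{with}\qquad\deg u^*K_{X_{k'}/T_{k'}}<0.
\]
The tautological $k'$-point of $\sC$ lifts to a point $c\in C(k')$. As $\sC\to X$ is dominant, $x:=u(c)$ lies over the generic point of $X$. In particular, $f_{k'}$ is smooth at $x$. So Proposition~\ref{prop:break}, applied over $k'$, gives a rational curve through $x$ in the fiber of $f_{k'}$ containing $x$.

The point $f_{k'}(x)$ lies over the generic point of $T$, so it defines an embedding $k(T)\subseteq k'$. Let $L$ be the algebraic closure of $k(T)$ in $k'$, and take $\oeta=\Spec L$. The fiber in question is then $X_{\oeta}\times_L k'$, and our rational curve gives an $L$-morphism
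\[
\rho\colon\bP^1_{k'}\longrightarrow X_{\oeta}\qquad\text{with}\qquad\deg\rho^*\sO_X(1)>0.
\]
The image of $\rho$ contains a point over the generic point of $X$. Since $L$ is algebraic over $k(T)$, such a point is the generic point of an irreducible component $Y$ of $X_{\oeta}$. Hence $\rho$ is a dominant morphism to $Y$.

Finally, $\rho$ is defined over a finitely generated $L$-subalgebra $A\subseteq k'$. With $W:=\Spec A$, we obtain a dominant morphism $\bP^1\times W\to Y$ of varieties over $L$, which has positive degree on every $\bP^1\times\{w\}$. So $Y$ is uniruled, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The morphism $f$ is a local complete intersection because $X$ and $T$ are smooth, and it is separable because $X_{\oeta}$ is integral. So Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
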